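\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\KO}{\mathscr{K}^{\circ}}
\newcommand{\KR}{\mathscr{K}_{\mathrm{reg}}}
\newcommand{\SP}{\mathscr{P}_2(\R)}
\newcommand{\ST}{\mathscr{T}_2(\R)}
\newcommand{\PK}{\mathsf{P}_{\!\K}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\leb}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\LS}{\leqslant}
\newcommand{\GS}{\geqslant}
\DeclareMathOperator{\sign}{sign}

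\title[Sticky dynamics with interactions]
  {Sticky dynamics with interactions:\\ a proof without particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brenier, Gangbo,
Savar\'e, and Westdickenberg on global existence, stability, and stickiness for
one-dimensional pressureless flows driven by a self-generated force. Stickiness
follows from a Gronwall estimate for the variance of the positions within each
cluster, which takes the place of the particle approximation. Existence, for both
Lipschitz and continuous forces, follows from one projected Euler scheme. The
theory of maximal monotone operators is not needed.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}\label{S:I}

We study the Cauchy problem for the pressureless system
\begin{equation}\label{E:CONS}
  \left.\begin{aligned}
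    \partial_t\varrho+\partial_x(\varrho v)&=0\\
    \partial_t(\varrho v)+\partial_x(\varrho v^2)&=f[\varrho]
  \end{aligned}\right\}
  \quad\text{in $[0,\infty)\times\R$.}
\end{equation}
At each time, $\varrho$ lies in the set $\SP$ of probability measures with finite
second moment, and $v\in L^2(\R,\varrho)$. The force
$f[\varrho]=f_\varrho\,\varrho$ may depend on $\varrho$ in a nonlinear and
nonlocal way. External potentials, pair interactions, and the Euler--Poisson
system are examples.

Brenier, Gangbo, Savar\'e, and Westdickenberg \cite[Theorem~6.6]{BGSW} proved three
facts about \eqref{E:CONS}. Global solutions exist for uniformly continuous forces
of linear growth. For Lipschitz forces they can be selected in a stable way. If the
force is also \emph{sticking}, then the selected solutions form a semigroup, and
mass that has concentrated at a point never splits again. Our purpose is to give a
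simpler proof of this result, for the same data, forces, and solutions. The precise
statement is Theorem~\ref{T:GLOBAL} below.

\subsection{Lagrangian description and earlier proofs}

Write $\varrho(t,\cdot)$ as the distribution of a nondecreasing map $X(t)$ on
$\Omega=(0,1)$, and let $\K\subset L^2(\Omega)$ be the cone of such maps. The
solutions of \cite{BGSW} come from the differential inclusion
\begin{equation}\label{E:DI}
  \dot X(t)+\partial I_\K(X(t))\ni Y(t):=\bar V+\int_0^tF[X(r)]\,\dd r,
  \qquad X(0)=\bar X,
\end{equation}
where $\partial I_\K(X)$ is the normal cone and $F$ is the force in mass
coordinates. For $F=0$ this description is due to Natile and Savar\'e \cite{NS};
earlier constructions can be found in \cite{BG,ERS}.

The argument in \cite{BGSW} has several layers. For Lipschitz $F$, the inclusion is
solved by the theory of maximal monotone operators \cite{Brezis}, and the stability
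of velocities is taken from the regularity theory in \cite{Savare}. Continuous
forces require estimates for superquadratic convex functionals with a doubling
property, followed by Schauder's theorem or by a compactness theorem for a
generalized class of solutions. For stickiness, one builds finite particle systems,
shows by induction on the collisions that they satisfy \eqref{E:DI}, and passes to
the limit.

Cavalletti, Sedjro, and Westdickenberg \cite{CSW} found a proof of global existence
without particles for the force-free and Euler--Poisson systems. They differentiate
an explicit projection formula by means of a theorem of Haraux. Their paper is the
closest in spirit to ours, and we borrow two elementary observations from it. For
semiconvex pair potentials, Hynd \cite{Hynd} obtained a quantitative form of
stickiness, again as a limit from particle systems. Carrillo and Galtung \cite{CG}
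identified the solutions of \eqref{E:DI} with entropy solutions of a scalar
conservation law; they refer to \cite{BGSW} for stickiness. We know of no earlier
proof for general sticking forces that avoids particles.

\subsection{The variance within clusters}

Fix a time $s$. Let $\E$ be the operator that averages over each interval on which
$X(s)$ is constant, and consider
\[
  u(t):=\|X(t)-\E X(t)\|_{L^2(\Omega)}\quad\text{for $t\GS s$.}
\]
Stickiness means that $u$ vanishes. Since $\E$ maps $\K$ into itself, the normal
cone in \eqref{E:DI} can only decrease $u$. A sticking force, evaluated at the
averaged configuration $\E X$, cannot increase $u$ either, and replacing $X$ by
$\E X$ changes an $L$-Lipschitz force by at most $Lu$. We will find that
\[
  \frac12\frac{\dd}{\dd t}u(t)^2\LS L\,u(t)\int_s^tu(r)\,\dd r,\qquad u(s)=0,
\]
and so $u=0$. This estimate is the main new step. It is modeled on the classical
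principle that a gradient flow preserves a closed convex set if projecting onto that
set does not increase the energy; see \cite[Chapter~IV]{Brezis}.

The other layers can be shortened as well. Both existence statements follow from
Moreau's catching-up scheme \cite{Moreau}. A family of norms measuring uniform
integrability replaces the doubling functionals, and the velocity estimate is
obtained by comparison with a time average. Besides basic Hilbert space and measure
theory and the quantile description of $\SP$, we use only Gronwall's lemma and the
theorems of Helly and Arzel\`a--Ascoli. The generalized solutions and the
convergence results in \cite[Sections~4, 5, and~7]{BGSW} are then not needed, and we
do not discuss them.

\subsection{Plan of the paper}

Section~\ref{S:P} contains two lemmas on the cone $\K$. In Section~\ref{S:L} we
prove stability, existence, stickiness, and the semigroup property for
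\eqref{E:DI}. Section~\ref{S:E} transfers these results to \eqref{E:CONS}.


\section{Preliminaries}\label{S:P}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of
$\HH:=L^2(\Omega)$, and $\leb$ for the Lebesgue measure on $\Omega$. Elements of
the closed convex cone $\K$ are identified with their right-continuous
representatives.

\subsection{Optimal Transport and Clusters}

The map $X\mapsto\varrho=X_\#\leb$ is an isometry from $\K$ onto $\SP$ with the
Wasserstein distance $W_2$; see \cite[Section~2.2]{Villani}. A \emph{cluster} of
$X\in\K$ is a level set of positive measure. Clusters are disjoint intervals, one
for each atom of $\varrho$. We set
\begin{equation}\label{E:HX}
\begin{aligned}
  \HH_X&:=\{W\in\HH\colon\text{$W$ is a.e.\ constant on each cluster of $X$}\}\\
  &\hphantom{:}=\{w\circ X\colon w\in L^2(\R,\varrho)\}.
\end{aligned}
\end{equation}
The two descriptions agree because a point $m$ outside the clusters is recovered
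from its position by $m=\varrho((-\infty,X(m)])$. The second one shows that the
functions $\varphi\circ X$ with $\varphi\in C_c^\infty(\R)$ are dense in $\HH_X$.

The orthogonal projection $\E_X$ onto $\HH_X$ takes the mean value on each cluster
and acts as the identity elsewhere. We denote by $\Q_X:=\mathrm{id}-\E_X$ the
projection onto $\HH_X^\perp$.

\subsection{Convex Analysis for $\K$}

The polar cone of $\K$ is the closed convex cone
\[
  \KO:=\{\xi\in\HH\colon\la\xi,W\ra\LS0\text{ for all }W\in\K\}.
\]
For $X\in\K$, the normal cone $\partial I_\K(X)$ consists of all $\xi$ such that
$\la\xi,W-X\ra\LS0$ for every $W\in\K$. Taking $W=0$ and $W=2X$, we see that
\begin{equation}\label{E:NORMAL}
  \partial I_\K(X)=\{\xi\in\KO\colon\la\xi,X\ra=0\}.
\end{equation}
The metric projection $\PK\colon\HH\to\K$ is $1$-Lipschitz, and for $X\in\K$ we have
\begin{equation}\label{E:PROJ}
  X=\PK(Z)\quad\Longleftrightarrow\quad Z-X\in\partial I_\K(X).
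\end{equation}
The following facts are known; see \cite{NS}. The proof of (a) is taken from
\cite{CSW}.

\begin{lemma}[Averaging]\label{L:AVER}
Let $X,W\in\K$.
\begin{enumerate}
\item[(a)] We have $\partial I_\K(X)=\KO\cap\HH_X^\perp$.
\item[(b)] We have $\E_XW\in\K$ and $-\Q_XW\in\KO$.
\item[(c)] If $W\in\HH_X$, then $\HH_W\subset\HH_X$ and
  $\partial I_\K(X)\subset\partial I_\K(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\varphi\in C_c^\infty(\R)$ and $|\varphi'|\LS1$, then
$X\pm\varphi\circ X\in\K$. Hence every $\xi\in\partial I_\K(X)$ is orthogonal to
$\varphi\circ X$, and thus to $\HH_X$ by scaling and density. The rest follows from
\eqref{E:NORMAL}, since $X\in\HH_X$.

(b) A nondecreasing function stays nondecreasing when it is replaced by its mean on
an interval. We do this for one cluster after another and obtain $\E_XW\in\K$,
because $\K$ is closed. For any $W'\in\K$, summing over the clusters $J$ of $X$,
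\[
  \la\Q_XW,W'\ra=\sum_J\frac1{2|J|}\int_J\int_J
  \big(W(m)-W(\ell)\big)\big(W'(m)-W'(\ell)\big)\,\dd m\,\dd\ell\GS0.
\]

(c) Up to its endpoints, each cluster of $X$ lies in a cluster of $W$. This gives
the first inclusion, and (a) gives the second.
\end{proof}

\subsection{Compactness}

For $\eps\in(0,1]$ we define a norm on $\HH$ by
\[
  [W]_\eps:=\sup\bigg\{\Big(\int_\Omega gW^2\,\dd m\Big)^{1/2}\colon
  0\LS g\LS1,\ \int_\Omega g\,\dd m\LS\eps^2\bigg\}.
\]
It is monotone in $|W|$, and
\begin{equation}\label{E:NORMS}
  [1]_\eps=\eps,\qquad\eps\|W\|\LS[W]_\eps,\qquad\lim_{\eps\downarrow0}[W]_\eps=0.
\end{equation}
For the first two relations take $g=\eps^2$. For the last one use
$[W]_\eps^2\LS R^2\eps^2+\int_{\{|W|>R\}}W^2\,\dd m$ with $R$ large.

\begin{lemma}[Compactness in $\K$]\label{L:COMP}
We have $[\PK(Z)]_\eps\LS[Z]_\eps$ for all $Z\in\HH$. A set $S\subset\K$ is
relatively compact in $\HH$ if $\sup_{X\in S}[X]_\eps\to0$ as $\eps\downarrow0$.
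\end{lemma}

\begin{proof}
If $X=\PK(Z)$, then $X=\E_XZ$ by \eqref{E:PROJ} and Lemma~\ref{L:AVER}(a). Jensen's
inequality on each cluster gives $\int gX^2\LS\int(\E_Xg)Z^2$, and $\E_Xg$ is an
admissible weight whenever $g$ is. This proves the first claim.

The set $S$ is bounded in $\HH$ by \eqref{E:NORMS}, and monotone functions satisfy
$X(m)^2\LS\|X\|^2/\min\{m,1-m\}$. By Helly's theorem, every sequence in $S$ has a
pointwise convergent subsequence. Its squares are uniformly integrable, so it
converges in $\HH$.
\end{proof}


\section{Lagrangian solutions}\label{S:L}

\subsection{The force operator}

In this section $F\colon\K\to\HH$ is a continuous map.

\begin{definition}[Boundedness and sticking]\label{D:FORCE}
We call $F$ \emph{pointwise linearly bounded} if, for some $C_{\mathsf p}\GS0$ and
all $X\in\K$,
\begin{equation}\label{E:PLB}
  |F[X]|\LS C_{\mathsf p}\big(1+|X|+\|X\|_{L^1(\Omega)}\big)
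  \quad\text{a.e.\ in $\Omega$.}
\end{equation}
We call $F$ \emph{sticking} if $\Q_XF[X]\in\KO$ for all $X\in\K$.
\end{definition}

By \eqref{E:NORMAL}, the last condition says that $\Q_XF[X]\in\partial I_\K(W)$ for
all $W\in\K\cap\HH_X$, which is its form in \cite[Definition~3.3]{BGSW}. If $F$ is
Lipschitz or satisfies \eqref{E:PLB}, then
\begin{equation}\label{E:GROWTH}
  \|F[X]\|\LS C(1+\|X\|)\quad\text{for all $X\in\K$.}
\end{equation}
Constants $C$ depend only on $F$, and constants $C_T$ only on $F$ and $T$.

\subsection{Lagrangian solutions and their velocity}

\begin{definition}[Lagrangian solutions]
A \emph{Lagrangian solution} with data $(\bar X,\bar V)\in\K\times\HH$ is a locally
Lipschitz curve $X\colon[0,\infty)\to\K$ that starts at $\bar X$ and satisfies
\eqref{E:DI} for a.e.\ $t$. For \emph{every} $t\GS0$ we split $Y(t)=V(t)+\xi(t)$,
where
\[
  V(t):=\E_{X(t)}Y(t),\qquad\xi(t):=\Q_{X(t)}Y(t),
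\]
and we call $V$ the \emph{velocity} of $X$.
\end{definition}

Notice that $\la\xi,X\ra=0$ and $\|V\|^2=\la Y,V\ra$ at all times.

\begin{lemma}[Velocity]\label{L:VEL}
Every Lagrangian solution satisfies
\begin{equation}\label{E:VEL}
  \dot X(t)=V(t)\quad\text{and}\quad\xi(t)\in\partial I_\K(X(t))
  \quad\text{for a.e.\ $t>0$.}
\end{equation}
If $\bar V\in\HH_{\bar X}$, then $V(t)\to V(0)=\bar V$ in $\HH$ as $t\downarrow0$.
\end{lemma}

The two short arguments below are known; see \cite{CSW} for the first and
\cite[Section~2]{CHT} for both.

\begin{proof}
Let $t>0$ be a time at which $X$ is differentiable and \eqref{E:DI} holds. On a
cluster of $X(t)$, the quotient $(X(t+h)-X(t))/h$ is nondecreasing for $h>0$ and
nonincreasing for $h<0$. Its limit is therefore constant there, so
$\dot X(t)\in\HH_{X(t)}$. Since $Y(t)-\dot X(t)\in\HH_{X(t)}^\perp$ by
Lemma~\ref{L:AVER}(a), we get \eqref{E:VEL}.

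For $\varphi\in C_c^\infty(\R)$, the projection $\E_{X(t)}$ fixes
$\varphi\circ X(t)$. Hence
$\|V(t)-\varphi\circ X(t)\|\LS\|Y(t)-\varphi\circ X(t)\|$, which yields
\[
  \limsup_{t\downarrow0}\|V(t)-\bar V\|\LS2\|\bar V-\varphi\circ\bar X\|.
\]
If $\bar V\in\HH_{\bar X}$, the right-hand side can be made arbitrarily small.
\end{proof}

In particular $\|\dot X\|\LS\|Y\|$. Under \eqref{E:GROWTH}, Gronwall's lemma now
gives
\begin{equation}\label{E:APRIORI}
  \|X\|+\|V\|+\|Y\|+\|\dot Y\|\LS C_T\big(1+\|\bar X\|+\|\bar V\|\big)
  \quad\text{on $[0,T]$.}
\end{equation}

\subsection{Uniqueness, stability, and existence}

The next two theorems correspond to \cite[Theorems~3.6 and~3.13]{BGSW}.

\begin{theorem}[Stability]\label{T:STAB}
Let $F$ be $L$-Lipschitz, and let $X_1,X_2$ be Lagrangian solutions with data
$(\bar X_i,\bar V_i)\in\K\times\HH$. Put
\[
  \delta:=\|\bar X_1-\bar X_2\|+\|\bar V_1-\bar V_2\|,\qquad
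  M:=1+\sum_{i=1,2}\big(\|\bar X_i\|+\|\bar V_i\|\big).
\]
Then for every $T>0$ we have
\begin{gather}
  \|X_1-X_2\|+\|Y_1-Y_2\|\LS C_T\,\delta\quad\text{on $[0,T]$,}\label{E:XSTAB}\\
  \int_0^T\|V_1-V_2\|^2\,\dd t\LS C_T\,M\delta.\label{E:VSTAB}
\end{gather}
In particular, a Lagrangian solution is determined by its data.
\end{theorem}

\begin{proof}
\emph{Step 1: positions.} Let $e:=\|X_1-X_2\|^2+\|Y_1-Y_2\|^2$. For a.e.\ $t$ we
have $\dot X_i=Y_i-\xi_i$ and $\la\xi_i,X_i\ra=0$, so that
\begin{equation}\label{E:ENERGY}
\begin{aligned}
  \dot e-2\la\xi_1,X_2\ra-2\la\xi_2,X_1\ra
  &=2\big\la X_1-X_2+F[X_1]-F[X_2],\,Y_1-Y_2\big\ra\\
  &\LS(1+L)e.
\end{aligned}
\end{equation}
Since $\la\xi_i,X_j\ra\LS0$, Gronwall's lemma gives \eqref{E:XSTAB}. Integrating
\eqref{E:ENERGY}, we also get
\begin{equation}\label{E:CROSS}
  \int_0^T|\la\xi_i,X_2\ra|\,\dd t\LS C_T\,\delta^2\quad\text{for $i=1,2$.}
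\end{equation}

\emph{Step 2: velocities.} We may assume $\delta>0$. Put $h:=\delta/M\LS1$ and
\[
  Z(t):=\frac1h\int_t^{t+h}X_2(r)\,\dd r,\qquad
  \dot Z(t)=\frac{X_2(t+h)-X_2(t)}h=\frac1h\int_t^{t+h}V_2(r)\,\dd r.
\]
We compare each $V_i$ with $\dot Z$. Since $Mh=\delta$, the bounds
\eqref{E:APRIORI} and \eqref{E:XSTAB} on $[0,T+1]$ imply
\[
  \|X_2(r)-X_i(t)\|+\|Y_2(r)-Y_i(t)\|\LS C_T\delta
  \quad\text{for $t\LS T$ and $r\in[t,t+h]$.}
\]
In particular $\|X_i-Z\|\LS C_T\delta$ on $[0,T]$. At a.e.\ time $t\LS T$ we have
\begin{align*}
  \|V_i\|^2&=\la Y_i,\dot X_i\ra,\\
  \|\dot Z\|^2&\LS\frac1h\int_t^{t+h}\la Y_2(r),V_2(r)\ra\,\dd r
     \LS\la Y_i,\dot Z\ra+C_TM\delta,\\
  -\la V_i,\dot Z\ra&=-\la Y_i,\dot Z\ra+\la\xi_i,\dot Z\ra
     \LS-\la Y_i,\dot Z\ra+h^{-1}|\la\xi_i,X_2\ra|.
\end{align*}
The second line uses Jensen's inequality, and the third uses
$\la\xi_i(t),X_2(t+h)\ra\LS0$. Together they give
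\[
  \|V_i-\dot Z\|^2\LS\la Y_i,\dot X_i-\dot Z\ra
  +2h^{-1}|\la\xi_i,X_2\ra|+C_TM\delta.
\]
We integrate over $[0,T]$. After an integration by parts, the first term contributes
at most $C_TM\delta$, by \eqref{E:APRIORI} and the bound on $X_i-Z$. By
\eqref{E:CROSS}, the second contributes at most $C_T\delta^2/h=C_TM\delta$. The
triangle inequality now proves \eqref{E:VSTAB}.
\end{proof}

\begin{remark}
The estimate \eqref{E:VSTAB} is printed in \cite{BGSW} without the summand $1$ in
$M$, but this summand is needed. Take $\sigma(m):=\sign(m-\frac12)$,
$F[X]:=1+(1-\la X,1\ra)\sigma$, and constant data $(0,\eta)$ with small $\eta\GS0$.
The solution is
\[
  X(t)=\eta t+\tfrac12t^2+\tfrac1{24}t^2(12-4\eta t-t^2)^+\,\sigma.
\]
Its velocity has a jump of order one at time $\sqrt{12+4\eta^2}-2\eta$. When it is
compared with the solution for $\eta=0$, the left-hand side of \eqref{E:VSTAB} with
$T=4$ is therefore of order $\eta$, not $\eta^2$.
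\end{remark}

\begin{theorem}[Existence]\label{T:EXIST}
Suppose that $F$ is Lipschitz, or that $F$ is continuous and pointwise linearly
bounded. Then there is a Lagrangian solution for all data
$(\bar X,\bar V)\in\K\times\HH$.
\end{theorem}

\begin{proof}
\emph{Step 1: the scheme.} For $\tau\in(0,1]$ let $(X^0,Y^0):=(\bar X,\bar V)$ and
\[
  X^{n+1}:=\PK(X^n+\tau Y^n),\qquad Y^{n+1}:=Y^n+\tau F[X^n].
\]
Since $\PK$ fixes $X^n$, we have $\|X^{n+1}-X^n\|\LS\tau\|Y^n\|$. By
\eqref{E:GROWTH}, the number $1+\|X^n\|+\|Y^n\|$ grows at most by a factor $1+C\tau$
in each step. Let $X_\tau,Y_\tau$ be the piecewise affine interpolants with nodes
$n\tau$. They are bounded and Lipschitz on every $[0,T]$, uniformly in $\tau$, and
$X_\tau$ takes values in $\K$. For $n\tau<t<(n+1)\tau$ put
$\xi_\tau(t):=Y^n-\dot X_\tau(t)$, which lies in $\partial I_\K(X^{n+1})$ by
\eqref{E:PROJ}. Then, a.e.\ on $[0,T]$ and with uniform error terms,
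\begin{equation}\label{E:APPROX}
\begin{gathered}
  \dot X_\tau+\xi_\tau=Y_\tau+O(\tau),\qquad
  \dot Y_\tau(t)=F\big[X_\tau(\tau\lfloor t/\tau\rfloor)\big],\\
  \xi_\tau\in\KO,\qquad\la\xi_\tau,X_\tau\ra=O(\tau).
\end{gathered}
\end{equation}

\emph{Step 2: convergence.} If $F$ is $L$-Lipschitz, then
$\dot Y_\tau=F[X_\tau]+O(\tau)$. The computation \eqref{E:ENERGY}, applied to the
interpolants for two step sizes $\tau,\tau'$, gives
$\dot e\LS(1+L)e+O(\tau+\tau')$ with $e(0)=0$. Hence $X_\tau$ is Cauchy in
$C([0,T];\HH)$ as $\tau\downarrow0$.

If instead \eqref{E:PLB} holds, then
$[F[X]]_\eps\LS C_{\mathsf p}(\eps+2[X]_\eps)$ by \eqref{E:NORMS}, while
$[X^{n+1}]_\eps\LS[X^n]_\eps+\tau[Y^n]_\eps$ by Lemma~\ref{L:COMP}. So
$\eps+[X^n]_\eps+[Y^n]_\eps$ also grows at most by a factor $1+C\tau$ in each step,
and
\[
  [X_\tau(t)]_\eps\LS C_T\big(\eps+[\bar X]_\eps+[\bar V]_\eps\big)
  \quad\text{for all $t\LS T$ and $\tau,\eps\in(0,1]$.}
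\]
By Lemma~\ref{L:COMP}, these $X_\tau(t)$ lie in one compact set, and the
Arzel\`a--Ascoli theorem applies.

In both cases $X_\tau$ converges locally uniformly, along some sequence
$\tau\downarrow0$, to a locally Lipschitz curve $X$ in $\K$ with $X(0)=\bar X$.

\emph{Step 3: the limit.} Define $Y$ as in \eqref{E:DI}. By continuity of $F$ and
dominated convergence, $Y_\tau\to Y$ locally uniformly. Since
$\dot X_\tau\rightharpoonup\dot X$ weakly in $L^2(0,T;\HH)$, we have
$\xi_\tau\rightharpoonup Y-\dot X$. The $\KO$-valued functions form a closed convex,
hence weakly closed, subset of this space. Therefore \eqref{E:APPROX} gives
\[
  Y-\dot X\in\KO\quad\text{a.e.},\qquad\int_0^T\la Y-\dot X,X\ra\,\dd t=0.
\]
The integrand is nonpositive, so it vanishes a.e. By \eqref{E:NORMAL}, this is
\eqref{E:DI}.
\end{proof}

\subsection{Sticky solutions and the semigroup property}

\begin{definition}[Sticky solutions]\label{D:STICKY}
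A Lagrangian solution is \emph{sticky} if $X(t)\in\HH_{X(s)}$ whenever
$0\LS s\LS t$.
\end{definition}

Equivalently, the open set on which $X(t)$ is locally constant grows with $t$, as in
\cite[Definition~3.7]{BGSW}. We now prove \cite[Theorem~3.11]{BGSW}, using only
Lemmas~\ref{L:AVER} and~\ref{L:VEL}.

\begin{theorem}[Stickiness]\label{T:STICKY}
Let $F$ be $L$-Lipschitz and sticking. Then any Lagrangian solution with
$\bar V\in\HH_{\bar X}$ is sticky, and $\xi(s)\in\KO$ for every $s\GS0$.
\end{theorem}

\begin{proof}
Fix $s\GS0$ and write $\E:=\E_{X(s)}$ and $\Q:=\Q_{X(s)}$, so that
$\Q X(s)=0$ and $\Q Y(s)=\xi(s)$.

\emph{Step 1.} We claim that
\begin{equation}\label{E:KEY}
  \la F[W],\Q W'\ra\LS L\|\Q W\|\,\|\Q W'\|\quad\text{for all $W,W'\in\K$.}
\end{equation}
For $\eps>0$, both summands of $W_\eps:=\E W+\eps X(s)$ are nondecreasing, and the
first is constant on the clusters of the second. Thus $W_\eps$ is constant on an
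open interval exactly when $X(s)$ is, and $\Q_{W_\eps}=\Q$. Since $F$ is sticking,
$\la F[W_\eps],\Q W'\ra=\la\Q F[W_\eps],W'\ra\LS0$. Letting $\eps\downarrow0$ we get
$\la F[\E W],\Q W'\ra\LS0$, and \eqref{E:KEY} follows from
$\|F[W]-F[\E W]\|\LS L\|\Q W\|$.

\emph{Step 2.} We show that if $\xi(s)\in\KO$, then $X(t)\in\HH_{X(s)}$ for all
$t\GS s$. Put
\[
  u(t):=\|\Q X(t)\|,\qquad U(t):=\int_s^tu(r)\,\dd r.
\]
For a.e.\ $t$ we have $\la\xi(t),\Q X(t)\ra=-\la\xi(t),\E X(t)\ra\GS0$, because
$\E X(t)\in\K$. With \eqref{E:KEY} we obtain, for a.e.\ $t>s$,
\begin{align*}
  \frac12\frac{\dd}{\dd t}u(t)^2&=\la Y(t)-\xi(t),\Q X(t)\ra\\
  &\LS\la\xi(s),X(t)\ra+\int_s^t\la F[X(r)],\Q X(t)\ra\,\dd r
  \LS L\,u(t)\,U(t).
\end{align*}
Hence $\frac{\dd}{\dd t}(u^2+U^2)\LS(1+L)(u^2+U^2)$. Since $u(s)=U(s)=0$, Gronwall's
lemma gives $u=0$ on $[s,\infty)$.

\emph{Step 3.} It remains to check that $\xi(s)\in\KO$ for every $s$, and not only
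for almost every $s$. We have $\xi(0)=0$. For $s>0$ we average backward in time, as
in the proof of \cite[Theorem~3.10]{BGSW}. By \eqref{E:VEL}, Step~2 applies at a.e.\
time $r<s$ and gives $X(s)\in\HH_{X(r)}$. Then $\xi(r)\in\partial I_\K(X(s))$ by
Lemma~\ref{L:AVER}(c), so $\Q\xi(r)=\xi(r)\in\KO$. Applying $\Q$ to $Y=\xi+\dot X$
and using Lemma~\ref{L:AVER}(b), we find
\[
  \int_{s-h}^s\Q Y(r)\,\dd r=\int_{s-h}^s\xi(r)\,\dd r-\Q X(s-h)\in\KO
  \quad\text{for $0<h<s$.}
\]
We divide by $h$ and let $h\downarrow0$. Since $Y$ is continuous,
$\xi(s)=\Q Y(s)\in\KO$.
\end{proof}

The consequences of stickiness are derived essentially as in
\cite[Section~3.4]{BGSW}.

\begin{theorem}[Semigroup property and projection formula]\label{T:SEMI}
In the setting of Theorem~\ref{T:STICKY}, let $s\GS0$. Then $X(s+\cdot)$ is the
Lagrangian solution with data $(X(s),V(s))$, and its velocity is $V(s+\cdot)$. The
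map $V$ is right-continuous and is the right derivative of $X$ at every time. For
all $t\GS s$,
\begin{align}
  X(t)&=\PK\bigg(X(s)+(t-s)V(s)+\int_s^t(t-r)F[X(r)]\,\dd r\bigg),\label{E:XREP}\\
  V(t)&=\E_{X(t)}\bigg(V(s)+\int_s^tF[X(r)]\,\dd r\bigg).\label{E:VREP}
\end{align}
\end{theorem}

\begin{proof}
Let $\tilde X$ be the solution with data $(X(s),V(s))$. It is sticky, because
$V(s)\in\HH_{X(s)}$. By Theorem~\ref{T:STICKY} and Lemma~\ref{L:AVER},
\[
  \xi(s)\in\partial I_\K(X(s))\subset\partial I_\K(\tilde X(t))
  \quad\text{for all $t\GS0$.}
\]
Normal cones are closed under addition, so $\tilde X$ is also a solution with data
$(X(s),V(s)+\xi(s))=(X(s),Y(s))$. The same is true of $X(s+\cdot)$, and by
uniqueness the two curves agree. Their velocities agree as well, since
$Y(s+t)-\tilde Y(t)=\xi(s)$ is orthogonal to $\HH_{\tilde X(t)}$. This proves the
first assertion and \eqref{E:VREP}. Lemma~\ref{L:VEL}, applied to $\tilde X$, shows
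that $V$ is right-continuous at $s$. As $X(t)=\bar X+\int_0^tV\,\dd r$, the right
derivative of $X$ at $s$ is $V(s)$.

It now suffices to prove \eqref{E:XREP} for $s=0$. By stickiness, $\xi(r)$ lies in
the closed convex cone $\partial I_\K(X(t))$ for a.e.\ $r<t$. Therefore
\[
  \bar X+\int_0^tY(r)\,\dd r-X(t)=\int_0^t\xi(r)\,\dd r\in\partial I_\K(X(t)),
\]
and we conclude by \eqref{E:PROJ}.
\end{proof}


\section{Global Existence in Eulerian coordinates}\label{S:E}

\subsection{The phase space and the force field}

Let $\ST$ be the set of pairs $(\varrho,v)$ with $\varrho\in\SP$ and
$v\in L^2(\R,\varrho)$. By \eqref{E:HX}, the relations
\begin{equation}\label{E:DICT}
  \varrho=X_\#\leb,\qquad V=v\circ X
\end{equation}
identify $\ST$ with the set of pairs $(X,V)$ such that $X\in\K$ and $V\in\HH_X$. In
these variables, the distance on $\ST$ used in \cite{BGSW} reads
\[
  D_2\big((\varrho_1,v_1),(\varrho_2,v_2)\big)
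  =\max\big\{\|X_1-X_2\|,\|V_1-V_2\|\big\}.
\]

As in \cite[Section~6.1]{BGSW}, a \emph{force field} assigns to each $\varrho\in\SP$
a measure $f[\varrho]=f_\varrho\,\varrho$ with $f_\varrho\in L^2(\R,\varrho)$, in
such a way that $\varrho\mapsto\int\varphi\,\dd f[\varrho]$ is $W_2$-continuous for
every $\varphi\in C_b(\R)$. Let $\KR$ be the set of $X\in\K$ for which
$\varrho=X_\#\leb$ has a bounded Lebesgue density. It is dense in $\K$, because it
contains $m\mapsto X(m)+\eps m$ for all $X\in\K$ and $\eps>0$.

\begin{definition}[Continuity and boundedness]\label{D:EFORCE}
A force field is \emph{densely uniformly continuous} (\emph{densely Lipschitz}) if
$X\mapsto f_\varrho\circ X$ is uniformly continuous (Lipschitz) from $\KR$ to $\HH$.
It is \emph{pointwise linearly bounded} if there is $C_{\mathsf p}\GS0$ such that
\[
  |f_\varrho(x)|\LS C_{\mathsf p}\Big(1+|x|+\int_\R|y|\,\dd\varrho(y)\Big)
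  \quad\text{for $\varrho$-a.e.\ $x$,}
\]
for all $\varrho\in\SP$ with bounded density.
\end{definition}

These are the conditions of \cite[Definitions~6.1 and~6.3]{BGSW}, except that the
last bound is imposed there for all $\varrho\in\SP$. We also need the following
extension, which is \cite[Lemma~6.4]{BGSW}.

\begin{lemma}[Lagrangian force]\label{L:EXT}
If $f$ is densely uniformly continuous, then there is a unique continuous map
$F\colon\K\to\HH$ with
\begin{equation}\label{E:LINK}
  \int_\R\varphi\,\dd f[X_\#\leb]=\la F[X],\varphi\circ X\ra
  \quad\text{for all $X\in\K$ and $\varphi\in C_b(\R)$.}
\end{equation}
It is Lipschitz if $f$ is densely Lipschitz, and pointwise linearly bounded if $f$
is.
\end{lemma}

\begin{proof}
A map $X\in\KR$ has no clusters, so $\HH_X=\HH$ and \eqref{E:LINK} is equivalent to
$F[X]=f_\varrho\circ X$. This uniformly continuous map has a unique continuous
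extension to $\K$, which is Lipschitz if the original map is. Both sides of
\eqref{E:LINK} are continuous in $X$, so the identity holds on $\K$. The bound
\eqref{E:PLB} passes from $\KR$ to $\K$ along sequences for which $X_n$ and $F[X_n]$
converge in $\HH$ and a.e.
\end{proof}

We call $f$ \emph{sticking} if this operator $F$ is sticking.

\subsection{The main theorem and an example}

A \emph{solution} of \eqref{E:CONS} with data $(\bar\varrho,\bar v)\in\ST$ is a curve
$t\mapsto(\varrho_t,v_t)\in\ST$ that satisfies \eqref{E:CONS} in the sense of
distributions and tends to $(\bar\varrho,\bar v)$ with respect to $D_2$ as
$t\downarrow0$. It is \emph{sticky} if the corresponding maps $X(t)$ have the
property in Definition~\ref{D:STICKY}.

\begin{theorem}[Global Existence]\label{T:GLOBAL}
Let $f$ be a force field.
\begin{enumerate}
\item If $f$ is densely uniformly continuous and pointwise linearly bounded, then
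\eqref{E:CONS} has a solution for all data in $\ST$.
\item If $f$ is densely Lipschitz, then there are maps $S_t\colon\ST\to\ST$ such
that $t\mapsto S_t\mu$ is a solution with data $\mu$, for every $\mu\in\ST$. This
selection is stable: for $\mu_i=(\bar\varrho_i,\bar v_i)\in\ST$ and $T>0$, the
solutions $S_t\mu_i=(\varrho_{i,t},v_{i,t})$ satisfy
\begin{gather*}
  \sup_{t\LS T}W_2(\varrho_{1,t},\varrho_{2,t})\LS C_T\,D_2(\mu_1,\mu_2),\\
  \int_0^TD_2^2(S_t\mu_1,S_t\mu_2)\,\dd t\LS C_T\,M\,D_2(\mu_1,\mu_2),
\end{gather*}
where $M:=1+\sum_i\big(\|x\|_{L^2(\bar\varrho_i)}
+\|\bar v_i\|_{L^2(\bar\varrho_i)}\big)$.
\item If $f$ is densely Lipschitz and sticking, then the solutions in
\textup{(2)} are sticky, and $S_{t+s}=S_t\circ S_s$ for all $s,t\GS0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be given by Lemma~\ref{L:EXT}, and let $(\bar X,\bar V)$ correspond to the
data through \eqref{E:DICT}. In each case Theorem~\ref{T:EXIST} provides a
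Lagrangian solution $X$. Since $V(t)\in\HH_{X(t)}$, the pair $(X(t),V(t))$ defines
$(\varrho_t,v_t)\in\ST$ for every $t\GS0$, and by Lemma~\ref{L:VEL} the data are
attained in $D_2$. The measures $\varrho_t$ and $v_t\varrho_t=X(t)_\#(Y(t)\leb)$
depend weakly continuously on $t$, so the density of $v_t\varrho_t\,\dd t$ with
respect to $\varrho_t\,\dd t$ is a jointly Borel version of $v$.

We verify the equations by the computation of \cite[Theorem~3.5]{BGSW}. For
$\varphi\in C_c^\infty([0,\infty)\times\R)$, the curve $\Phi(t):=\varphi(t,X(t))$ is
Lipschitz in $\HH$. By \eqref{E:VEL} and the chain rule,
\[
  \dot\Phi(t)=(\partial_t\varphi+v_t\,\partial_x\varphi)(t,X(t))\in\HH_{X(t)}
  \quad\text{for a.e.\ $t$.}
\]
Hence $\la Y,\dot\Phi\ra=\la V,\dot\Phi\ra$, and with \eqref{E:LINK} we obtain
\begin{align*}
  \frac{\dd}{\dd t}\la1,\Phi\ra
  &=\int_\R(\partial_t\varphi+v_t\,\partial_x\varphi)\,\dd\varrho_t,\\
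  \frac{\dd}{\dd t}\la Y,\Phi\ra
  &=\int_\R(v_t\,\partial_t\varphi+v_t^2\,\partial_x\varphi)\,\dd\varrho_t
    +\int_\R\varphi\,\dd f[\varrho_t].
\end{align*}
The integrals of the left-hand sides over $[0,\infty)$ are
$-\int\varphi(0,\cdot)\,\dd\bar\varrho$ and
$-\int\varphi(0,\cdot)\bar v\,\dd\bar\varrho$. This is the weak form of
\eqref{E:CONS}, and (1) is proved.

If $f$ is densely Lipschitz, then $X$ is unique, and we set
$S_t(\bar\varrho,\bar v):=(\varrho_t,v_t)$. The estimates in (2) follow from
Theorem~\ref{T:STAB}, because $\delta\LS2D_2(\mu_1,\mu_2)$ and $\delta\LS M$.
Statement (3) follows from Theorems~\ref{T:STICKY} and~\ref{T:SEMI}.
\end{proof}

\begin{example}[The Euler--Poisson system]
Let $f_\varrho(x):=-\frac\lambda2\int_\R\sign(x-y)\,\dd\varrho(y)$, with $\sign0=0$,
and let $A(m):=m-\frac12$. At $x=X(m)$ the integral equals $a+b-1$ if $m$ lies in a
cluster with endpoints $a,b$, and it equals $2m-1$ otherwise. Thus
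$f_\varrho\circ X=-\lambda\E_XA$, and \eqref{E:LINK} holds with the constant operator
$F=-\lambda A$. So $f$ is a densely Lipschitz force field for every $\lambda\in\R$.
In the attractive case $\lambda\GS0$ we have $\lambda A\in\K$, and $F$ is sticking
by Lemma~\ref{L:AVER}(b). Then \eqref{E:XREP} becomes
\[
  X(t)=\PK\big(\bar X+t\bar V-\tfrac12\lambda t^2A\big).
\]
This is the representation formula of \cite[Theorem~6.11]{BGSW}, where $\PK$ is
written in terms of convex envelopes.
\end{example}


\end{document}
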